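\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{\bf\Large A short existence proof for the strongly indefinite Choquard equation with upper critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao and Yang proved that a periodic Choquard equation in $\R^N$, $N\geq4$, with kernel $|x|^{-\mu}$, $0<\mu<4$, and upper critical growth has a nontrivial solution when $0$ is in a spectral gap of $-\Delta+V$. We give a short proof of their theorem. It needs no generalized linking theorem, no pointwise bounds on the negative spectral subspace and no asymptotic expansion of double integrals. The same argument covers all $0<\mu<N$ and the purely critical nonlinearity.
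\end{abstract}

\section{\large Introduction and main result}

The subject of this paper is the nonlocal equation
\begin{equation}\label{eq}
-\Delta u+V(x)u=\left(\int_{\R^N}\frac{K(y)|u(y)|^{p}+F(y,u(y))}{|x-y|^{\mu}}\,dy\right)
\Big(K(x)|u|^{p-2}u+\frac1p f(x,u)\Big)
\end{equation}
for $u\in H^1(\R^N)$. Here $N\geq4$, $0<\mu<N$, $F(x,s)=\int_0^sf(x,\tau)\,d\tau$, and throughout
$$
p=2^*_\mu=\frac{2N-\mu}{N-2},\qquad t=\frac{2N}{2N-\mu},\qquad 2^*=pt=\frac{2N}{N-2}.
$$
The model for such problems is the Choquard--Pekar equation $-\Delta u+u=(|x|^{-1}*u^2)u$ in $\R^3$, whose variational study began with Lieb \cite{L1} and Lions \cite{Ls}.

The exponent $p$ is critical because of the following classical inequalities. We write $|\cdot|_\nu$ for the norm of $L^\nu(\R^N)$ and put
$$
D(\rho,\eta)=\int_{\R^N}\int_{\R^N}\frac{\rho(x)\eta(y)}{|x-y|^\mu}\,dx\,dy,\qquad
U_\eps(x)=c_N\Big(\frac{\eps}{\eps^2+|x|^2}\Big)^{\frac{N-2}2},
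$$
where $c_N>0$ is chosen so that $|U_\eps|_{2^*}=1$ for all $\eps>0$.

\begin{Prop}\label{ineq}
\begin{itemize}
\item[(i)] {\rm(Hardy--Littlewood--Sobolev, \cite[Theorem 4.3]{LL})} With $C_\mu:=D(U_\eps^p,U_\eps^p)$, one has $|D(\rho,\eta)|\leq C_\mu|\rho|_t|\eta|_t$ for all $\rho,\eta\in L^t(\R^N)$.
\item[(ii)] $D(\rho,\eta)^2\leq D(\rho,\rho)D(\eta,\eta)$ for all nonnegative $\rho,\eta\in L^t(\R^N)$.
\item[(iii)] {\rm(Sobolev, \cite{Ta})} With $S:=|\nabla U_\eps|_2^2$, one has $S|u|_{2^*}^2\leq|\nabla u|_2^2$ for all $u\in H^1(\R^N)$, and $-\Delta U_\eps=SU_\eps^{2^*-1}$.
\end{itemize}
\end{Prop}

The constants $C_\mu$ and $S$ do not depend on $\eps$. Part (ii) is the Cauchy--Schwarz inequality in $L^2$, because $|x|^{-\mu}$ is a positive multiple of the convolution of $|x|^{-(N+\mu)/2}$ with itself \cite[Chapter V, \S1]{St}.

When $V$ is periodic and $0$ is in a spectral gap of $-\Delta+V$, the quadratic part of the energy is negative on a space of infinite dimension. Subcritical Choquard equations of this kind were solved by Buffoni, Jeanjean and Stuart \cite{BJS} and by Ackermann \cite{AC}; see \cite{LRT,QRT} for later work. Chabrowski and Szulkin \cite{CS} treated the local equation with critical Sobolev exponent, and Gao and Yang \cite{GY} carried their method over to \eqref{eq}. We work under the following assumptions.
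\begin{itemize}
\item[$(K_1)$] The functions $V$, $K$ and $f$ are continuous and $\Z^N$-periodic in $x$, and $K>0$.
\item[$(K_2)$] $|f(x,s)|\leq c_0(|s|^{q-1}+|s|^{r-1})$ for some $c_0>0$ and $\frac{2N-\mu}N<q\leq r<p$.
\item[$(K_3)$] $0\leq\vartheta F(x,s)\leq sf(x,s)$ for some $\vartheta>1$.
\item[$(K_4)$] $0$ is not in the spectrum of $-\Delta+V$ on $L^2(\R^N)$.
\end{itemize}

\begin{thm}\label{main}
Let $N\geq4$ and $0<\mu<N$, and assume $(K_1)$--$(K_4)$. Let $K$ attain its maximum at a point $x_0$ such that $V(x_0)<0$ and $K(x)-K(x_0)=o(|x-x_0|^2)$ as $x\to x_0$. Then \eqref{eq} has a nontrivial weak solution in $H^1(\R^N)$.
\end{thm}

\begin{Rem}
This contains \cite[Theorem 1.3]{GY}, where it is also assumed that $\mu<4$, that $F(x,s)>0$ for $s\neq0$, and that $-\Delta+V$ has negative spectrum. In particular $f=0$ is allowed here. We do not treat the borderline case $\vartheta=1$ proposed in \cite[Remark 1.4]{GY}.
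\end{Rem}

Like \cite{CS,GY}, we follow the plan of Brezis and Nirenberg \cite{BN} and look for almost critical points below a compactness threshold. The bound \eqref{dual} and its use for the boundedness of these points are taken from \cite{AC,GY}. The three main steps are done differently.

\emph{The linking level.} In \cite{GY} the linking direction is a truncated bubble. Its interaction with the negative space $E^-$ is controlled by a $W^{1,\infty}$ estimate on $E^-$ from \cite{CS}, and its nonlocal energy is expanded in $\eps$. We use instead $z=(-\Delta+V)^{-1}h$, where $h$ is essentially $-\Delta U_\eps$. On $E^-\oplus\R z$ both parts of the energy are then controlled by the single number $\int hu$. This gives the linking geometry and the level together, and leaves only the linear inequality $\int hz>S$ to be checked. The quantity $\int hz$ is familiar from the dual variational method \cite{AL,AS}; the closest estimate we know is that of Ev\'equoz and Ye\c{s}il \cite{EY} for the critical Helmholtz equation. We use no dual functional, so no convexity of $F$ is needed.

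\emph{The critical point theorem.} The proof in \cite{GY} rests on the generalized linking theorem \cite{BD,KS}, which requires deformations in a weak topology. We use only the classical linking theorem with a finite-dimensional negative space. To do so we replace $u$ by $\lambda(x)u$ inside the nonlinearity, with a slowly varying cut-off $\lambda$. After translation $\lambda$ tends to a constant, and a positive constant only rescales the solution. We know of no earlier use of this cut-off. For local equations, Pankov's periodic approximation \cite{Pa} is another way to reach the classical theorem.

\emph{Non-vanishing.} In \cite{GY} this step uses higher integrability on $E^-$, and this is where $\mu<4$ enters. We simply test the equation with a truncation of $u_n$.

Section 2 contains the linking argument and the analysis of the resulting sequence, under the hypothesis $\int hz>S$. In Section 3 we verify this hypothesis and pass to the limit.

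\section{\large Linking geometry and Palais--Smale sequences}

We move the origin to $x_0$ and put $K_0=K(0)=\max K$. Integrals are over $\R^N$ unless otherwise indicated, $B_R(y)$ is the open ball, and $B_R=B_R(0)$. Let
$$
E=H^1(\R^N),\qquad L=-\Delta+V,\qquad Q(u,v)=\int(\nabla u\cdot\nabla v+Vuv),\qquad Q(u)=Q(u,u).
$$
By $(K_4)$ and the spectral theorem, $E=E^+\oplus E^-$, where $E^\pm$ correspond to the positive and negative spectrum of $L$. The formula $\|u\|^2=Q(u^+)-Q(u^-)$ defines an equivalent Hilbert norm on $E$. For its scalar product, $E^+\perp E^-$ and $Q(u,v)=(u^+-u^-,v)$. Hence $|Q(u)|\leq\|u\|^2$, and $L$ is an isometry of $E$ onto the dual space $(E^*,\|\cdot\|_*)$. Since $L\geq-|V|_\infty$, every $v\in E^-$ satisfies $|Lv|_2\leq|V|_\infty|v|_2$. Thus $|\Delta v|_2\leq2|V|_\infty|v|_2$, and $E^-$ embeds continuously in $H^2(\R^N)$.

Besides Proposition \ref{ineq}, we quote two textbook results.

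\begin{Prop}\label{tools}
\begin{itemize}
\item[(i)] {\rm(Rabinowitz; \cite[Theorems 2.9 and 2.12]{Wi})} Let $X=Y\oplus Z$ be an orthogonal splitting of a Hilbert space with $\dim Y<\infty$. Let $z_0\in Z\setminus\{0\}$, $0<R_0<R_1$ and
$$
M=\{u=y+\tau z_0:\ y\in Y,\ \tau\geq0,\ \|u\|\leq R_1\}.
$$
Suppose that $J\in C^1(X,\R)$, that $J\geq a>0$ on $\{u\in Z:\|u\|=R_0\}$, and that $J\leq0$ on the boundary of $M$ in $Y\oplus\R z_0$. Then there are $c\in[a,\max_MJ]$ and $w_j\in X$ with $J(w_j)\to c$ and $J'(w_j)\to0$ in $X^*$.
\item[(ii)] {\rm(Lions; \cite[Lemma 1.21]{Wi})} If $(u_n)$ is bounded in $E$ and $\sup_y\int_{B_1(y)}u_n^2\to0$, then $|u_n|_\nu\to0$ for all $2<\nu<2^*$.
\end{itemize}
\end{Prop}

Let $G(x,s)=K(x)|s|^p+F(x,s)$ and $g=\partial_sG$. For a continuous function $\lambda:\R^N\to[0,1]$ define
$$
g_\lambda(x,s)=g(x,\lambda(x)s),\qquad G_\lambda(x,s)=\int_0^sg_\lambda(x,\tau)\,d\tau .
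$$
Thus $G_\lambda(x,s)=G(x,\lambda s)/\lambda$ where $\lambda>0$, and $G_\lambda=g_\lambda=0$ where $\lambda=0$. We write $G_\lambda(u)$ for $x\mapsto G_\lambda(x,u(x))$, and similarly for $g_\lambda$, $G$ and $g$. Constants $C$ never depend on $\lambda$. By $(K_2)$ and $(K_3)$, with $\theta=\min\{\vartheta,p\}>1$,
\begin{equation}\label{growth}
|g_\lambda(x,s)|\leq C(|s|^{q-1}+|s|^{p-1}),\qquad 0\leq\theta G_\lambda(x,s)\leq sg_\lambda(x,s).
\end{equation}
Since $q>1$ and $2<tq<tp=2^*$, the superposition operator $u\mapsto G_\lambda(u)$ is of class $C^1$ from $E$ to $L^t$. Therefore
$$
\Phi_\lambda(u)=\frac1{2p}D\big(G_\lambda(u),G_\lambda(u)\big),\qquad J_\lambda(u)=\frac12Q(u)-\Phi_\lambda(u)
$$
are $C^1$ functionals on $E$, with $\langle\Phi_\lambda'(u),\varphi\rangle=\frac1pD(G_\lambda(u),g_\lambda(u)\varphi)$. For $\lambda\equiv1$ the critical points of $J_\lambda$ are the weak solutions of \eqref{eq}.

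\begin{lem}\label{basic}
For all $u\in E$,
\begin{gather}
0\leq\Phi_\lambda(u)\leq C(\|u\|^{2q}+\|u\|^{2p}),\qquad 2\theta\,\Phi_\lambda(u)\leq\langle\Phi_\lambda'(u),u\rangle,\label{AR}\\
\|\Phi_\lambda'(u)\|_*\leq C\big(1+\langle\Phi_\lambda'(u),u\rangle\big).\label{dual}
\end{gather}
\end{lem}

\begin{proof}
The inequalities \eqref{AR} follow from \eqref{growth}, Proposition \ref{ineq}(i) and the Sobolev embedding. Let $\|\varphi\|\leq1$. Distinguishing the points where $|\varphi|\leq|u|$ from those where $|\varphi|>|u|$, we see from \eqref{growth} that
$$
|g_\lambda(u)\varphi|\leq g_\lambda(u)u+C\eta,\qquad\text{where }\eta=|\varphi|^q+|\varphi|^p,\quad|\eta|_t\leq C.
$$
By Proposition \ref{ineq}(i) and (ii), $|\langle\Phi_\lambda'(u),\varphi\rangle|\leq\langle\Phi_\lambda'(u),u\rangle+C\Phi_\lambda(u)^{1/2}$. With \eqref{AR} this gives \eqref{dual}.
\end{proof}

Fix $\psi\in C_0^\infty(B_2)$ with $0\leq\psi\leq1$ and $\psi=1$ on $B_1$. For $n\geq1$ let $\lambda_n(x)=\psi(x/n)$, and abbreviate the subscript $\lambda_n$ to $n$. The compactness threshold, the same as in \cite{GY}, is
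$$
c_K=\frac{p-1}{2p}\Big(\frac{S^p}{A}\Big)^{\frac1{p-1}},\qquad\text{where }A=C_\mu K_0^2 .
$$
The linking direction $z_\eps\in E$ is defined by
\begin{equation}\label{defz}
k=\mathbf 1_{B_1}\,(K/K_0)^{1/p},\qquad h_\eps=SkU_\eps^{2^*-1},\qquad z_\eps=L^{-1}h_\eps .
\end{equation}
Thus $Q(z_\eps,u)=\int h_\eps u$ for all $u\in E$. Lemma \ref{level} below shows that $Q(z_\eps)>S$ for small $\eps$.

\begin{lem}\label{geometry}
Fix $\eps$ with $Q(z_\eps)>S$. There are $a>0$, $b<c_K$ and $0<R_0<R_1$, all independent of $n$, such that:
\begin{itemize}
\item[(i)] $J_n(u)\geq a$ if $u\in E^+$ and $\|u\|=R_0$;
\item[(ii)] $J_n(u)\leq b$ if $u\in E^-\oplus\R z_\eps$, and $J_n(u)\leq0$ if in addition $\|u\|\geq R_1$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{AR}, since $p>q>1$.

For (ii) we drop the index $\eps$. Let $u=v+\tau z$ with $v\in E^-$, and put
$$
s=\int hu=Q(z,v)+\tau Q(z).
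$$
Completing the square gives a reversed Cauchy--Schwarz inequality, as for any form of Lorentzian signature:
\begin{equation}\label{quad}
Q(u)=\frac{s^2-Q(z,v)^2}{Q(z)}-\|v\|^2\leq\frac{s^2}{Q(z)}-\|v\|^2 .
\end{equation}

Next we bound $\Phi_n(u)$ from below in terms of $s$. By Proposition \ref{ineq}(i), $W=|x|^{-\mu}*U^p$ satisfies $|W|_{t/(t-1)}\leq C_\mu=\int WU^p$, while $|U^p|_t=1$. This is the case of equality in H\"older's inequality, so $W=C_\mu U^{2^*-p}$. Moreover $G_n(u)\geq K_0|ku|^p$, because $\lambda_n=1$ on $B_1$, $F\geq0$ and $G_n\geq0$. Jensen's inequality for the probability measure $U^{2^*}dx$ now yields
$$
D(G_n(u),U^p)\geq C_\mu K_0\int\Big|\frac{ku}U\Big|^pU^{2^*}
\geq C_\mu K_0\Big|\int kuU^{2^*-1}\Big|^p=C_\mu K_0\Big|\frac sS\Big|^p .
$$
By Proposition \ref{ineq}(ii), $2p\,\Phi_n(u)\geq D(G_n(u),U^p)^2/C_\mu\geq A|s/S|^{2p}$. Together with \eqref{quad},
\begin{equation}\label{onevar}
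J_n(u)\leq\frac{s^2}{2Q(z)}-\frac A{2p}\Big|\frac sS\Big|^{2p}-\frac12\|v\|^2 .
\end{equation}
The maximum of the right-hand side over $s$ and $v$ is $b:=c_K\,(S/Q(z))^{p/(p-1)}<c_K$. Since $\tau=(s-Q(z,v))/Q(z)$, we have $\|u\|\leq C(|s|+\|v\|)$. So the right-hand side of \eqref{onevar}, which does not involve $n$, tends to $-\infty$ as $\|u\|\to\infty$.
\end{proof}

\begin{lem}\label{PS}
In the setting of Lemma \ref{geometry}, there is a bounded sequence $(u_n)$ in $E$ such that
\begin{equation}\label{ps}
a-\frac1n\leq J_n(u_n)\leq b+\frac1n,\qquad\|J_n'(u_n)\|_*\to0 .
\end{equation}
\end{lem}

\begin{proof}
Since $E^-$ embeds in $H^2$, multiplication by $\lambda_{2n}$ is a compact operator from $E^-$ to $E$, by Rellich's theorem. It is thus a norm limit of operators of finite rank, and there is a finite-dimensional subspace $Y_n\subset E^-$ with
\begin{equation}\label{tail}
\|\lambda_{2n}\varphi\|\leq\frac1n\|\varphi\|\qquad\text{for all }\varphi\in E^-,\ \varphi\perp Y_n .
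\end{equation}
We apply Proposition \ref{tools}(i) to $J_n$ on $X_n=Y_n\oplus E^+$ with $z_0=z_\eps^+$, which is nonzero because $Q(z_\eps)>0$. Its hypotheses hold by Lemma \ref{geometry}, since $Y_n\oplus\R z_\eps^+\subset E^-\oplus\R z_\eps$ and $J_n\leq0$ on $Y_n$. We obtain $u_n\in X_n$ satisfying the first part of \eqref{ps} and
\begin{equation}\label{gal}
|\langle J_n'(u_n),\varphi\rangle|\leq\frac1n\|\varphi\|\qquad\text{for all }\varphi\in X_n .
\end{equation}

By \eqref{AR} and \eqref{gal},
$$
\Big(1-\frac1\theta\Big)\langle\Phi_n'(u_n),u_n\rangle\leq2J_n(u_n)-\langle J_n'(u_n),u_n\rangle\leq2b+2+\frac{\|u_n\|}n .
$$
Taking $\varphi=u_n^+-u_n^-\in X_n$ in \eqref{gal} and then using \eqref{dual}, we get
$$
\|u_n\|\leq\frac1n+\|\Phi_n'(u_n)\|_*\leq C\Big(1+\frac{\|u_n\|}n\Big).
$$
Hence $\|u_n\|$ and $\|\Phi_n'(u_n)\|_*$ are bounded.

Finally let $\varphi\perp X_n$. Then $Q(u_n,\varphi)=0$. Also $g_n(u_n)\varphi=g_n(u_n)\lambda_{2n}\varphi$, because $g_n(u_n)$ vanishes outside $B_{2n}$. By \eqref{tail},
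$$
|\langle J_n'(u_n),\varphi\rangle|=|\langle\Phi_n'(u_n),\lambda_{2n}\varphi\rangle|\leq\frac Cn\|\varphi\| .
$$
This and \eqref{gal} show that $\|J_n'(u_n)\|_*\to0$.
\end{proof}

\begin{lem}\label{nonvanishing}
If $(u_n)$ is bounded in $E$ and satisfies \eqref{ps} with $a>0$ and $b<c_K$, then
$$
\limsup_{n\to\infty}\ \sup_{y\in\R^N}\int_{B_1(y)}u_n^2>0 .
$$
\end{lem}

\begin{proof}
Otherwise $|u_n|_\nu\to0$ for all $\nu\in(2,2^*)$, by Proposition \ref{tools}(ii). Put $\rho_n=\lambda_n^{p-1}K|u_n|^p$. Since $tq,tr\in(2,2^*)$, assumption $(K_2)$ shows that $G_n(u_n)-\rho_n$ and $\frac1pg_n(u_n)u_n-\rho_n$ tend to $0$ in $L^t$. Pass to a subsequence along which $D(\rho_n,\rho_n)\to d$. Then $2p\,\Phi_n(u_n)\to d$ and $\langle\Phi_n'(u_n),u_n\rangle\to d$, so
$$
J_n(u_n)=\frac12\langle\Phi_n'(u_n),u_n\rangle-\Phi_n(u_n)+o(1)\to\frac{p-1}{2p}\,d .
$$
By \eqref{ps} this limit lies in $(0,c_K)$, that is,
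\begin{equation}\label{d}
0<d^{\,p-1}<S^p/A .
\end{equation}

Let $v_n=\operatorname{sgn}(u_n)\max\{|u_n|-1,0\}$. This sequence is bounded in $E$, and $\nabla u_n\cdot\nabla v_n=|\nabla v_n|^2$. For any $\nu\in(2,2^*)$, both $|u_nv_n|$ and $|u_n-v_n|^{2^*}$ are pointwise at most $|u_n|^\nu$. Hence $\int Vu_nv_n\to0$ and $|u_n-v_n|_{2^*}\to0$. Since $v_n$ lies between $0$ and $u_n$, we also have $g_n(u_n)v_n\leq g_n(u_n)u_n$. Therefore
$$
S|u_n|_{2^*}^2\leq|\nabla v_n|_2^2+o(1)=Q(u_n,v_n)+o(1)=\langle\Phi_n'(u_n),v_n\rangle+o(1)\leq d+o(1).
$$
But $D(\rho_n,\rho_n)\leq A|u_n|_{2^*}^{2p}$ by Proposition \ref{ineq}(i). Thus $d\leq A(d/S)^p$, contrary to \eqref{d}.
\end{proof}

\section{\large Proof of the main result}

The conditions at $x_0$ and the restriction $N\geq4$ enter only through the following linear estimate.

\begin{lem}\label{level}
For all small $\eps>0$, the function $z_\eps$ in \eqref{defz} satisfies $Q(z_\eps)>S$.
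\end{lem}

\begin{proof}
We again write $U$, $h$, $z$ for $U_\eps$, $h_\eps$, $z_\eps$. For every $w\in E$ we have $Q(z-w)\geq-\|z-w\|^2=-\|h-Lw\|_*^2$, and so
\begin{equation}\label{trial}
Q(z)\geq2\int hw-Q(w)-\|h-Lw\|_*^2 .
\end{equation}
Let $\delta>0$, to be fixed below. Take $w=\max\{U-U|_{\partial B_\delta},0\}$, so that $0\leq w\leq\mathbf 1_{B_\delta}U$ and $\nabla w=\mathbf 1_{B_\delta}\nabla U$. Write $h=-\Delta U-e$ with $e=S(1-k)U^{2^*-1}\geq0$, and put
$$
\alpha=\int_{|x|>\delta}|\nabla U|^2,\qquad\beta=\int(1-k)U^{2^*}\leq1 .
$$
Since $\int\nabla U\cdot\nabla w=|\nabla w|_2^2=S-\alpha$ and $\int ew\leq S\beta$,
\begin{equation}\label{first}
2\int hw-Q(w)\geq S-\alpha-2S\beta-\int Vw^2 .
\end{equation}
For the last term of \eqref{trial}, note that
$$
\langle h-Lw,\varphi\rangle=\int_{|x|>\delta}\nabla U\cdot\nabla\varphi-\int(e+Vw)\varphi\qquad(\varphi\in E).
$$
Let $m=\frac{2N}{N+2}\in(1,2)$ be the exponent conjugate to $2^*$. Then $|e|_m\leq S\beta^{1/m}\leq S\beta^{1/2}$, and H\"older's inequality gives $|w|_m\leq|B_\delta|^{1/N}|w|_2$. By the Sobolev inequality,
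\begin{equation}\label{second}
\|h-Lw\|_*^2\leq C_1\big(\alpha+\beta+\delta^2|w|_2^2\big),
\end{equation}
where $C_1$ depends only on $N$ and $V$. As $V(0)<0$, we can fix $\delta$ so that $-V-C_1\delta^2\geq\xi:=|V(0)|/2$ on $B_\delta$. Then \eqref{trial}--\eqref{second} give
\begin{equation}\label{gain}
Q(z)-S\geq\xi|w|_2^2-C(\alpha+\beta),
\end{equation}
with $C$ independent of $\eps$.

Substitute $x=\eps y$ and let $\eps\to0$. We find
$$
\frac{|w|_2^2}{\eps^2}\to\int U_1^2\in(0,\infty],\qquad
\frac\alpha{\eps^2}=O(\eps^{N-4}),\qquad
\frac\beta{\eps^2}=\int\frac{1-k(\eps y)}{\eps^2}\,U_1^{2^*}(y)\,dy\to0 .
$$
The first limit holds by monotone convergence. The second estimate follows from $|\nabla U_1(y)|\leq C|y|^{1-N}$. The third holds by dominated convergence, because $(1-k(x))/|x|^2$ is bounded and tends to $0$ as $x\to0$, and $|y|^2U_1^{2^*}$ is integrable. If $N\geq5$, then $\alpha/\eps^2\to0$. If $N=4$, then $\alpha/\eps^2$ is bounded and $\int U_1^2=\infty$. In both cases the right-hand side of \eqref{gain} is positive for small $\eps$.
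\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Fix $\eps$ as in Lemma \ref{level}, and let $(u_n)$ be given by Lemma \ref{PS}. By Lemma \ref{nonvanishing}, along a subsequence there are $y_n\in\Z^N$ for which $\int_{B_{1+\sqrt N}(y_n)}u_n^2$ is bounded away from $0$. Put $\tilde u_n=u_n(\cdot+y_n)$ and $\tilde\lambda_n=\lambda_n(\cdot+y_n)$. Along a further subsequence, $\tilde u_n\to u$ weakly in $E$, strongly in $L^2_{\rm loc}$ and almost everywhere, and $\tilde\lambda_n(0)\to\ell\in[0,1]$. In particular $u\neq0$. Since $|\nabla\tilde\lambda_n|\leq C/n$, the functions $\tilde\lambda_n$ converge pointwise to the constant $\ell$.

Let $\varphi\in C_0^\infty(\R^N)$. By periodicity and \eqref{ps},
\begin{equation}\label{shift}
Q(\tilde u_n,\varphi)-\frac1pD\big(G_{\tilde\lambda_n}(\tilde u_n),g_{\tilde\lambda_n}(\tilde u_n)\varphi\big)
=\langle J_n'(u_n),\varphi(\cdot-y_n)\rangle\to0 .
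\end{equation}
Since $g$ is continuous, the two arguments of $D$ converge almost everywhere to $G_\ell(u)$ and $g_\ell(u)\varphi$. By \eqref{growth} the first is bounded in $L^t$, so it converges weakly in $L^t$. The second is supported in a fixed compact set and is bounded in $L^{2^*/(p-1)}$, where $2^*/(p-1)>t$. By Vitali's theorem it converges strongly in $L^t$. Thus \eqref{shift} gives
\begin{equation}\label{limit}
Q(u,\varphi)=\frac1pD\big(G_\ell(u),g(\ell u)\varphi\big)
\end{equation}
for all $\varphi\in C_0^\infty(\R^N)$, and by density for all $\varphi\in E$.

If $\ell=0$, then \eqref{limit} says that $Lu=0$, which is impossible because $u\neq0$. Hence $\ell>0$ and $G_\ell(u)=G(\ell u)/\ell$. Multiplying \eqref{limit} by $\ell$, we obtain
$$
Q(\ell u,\varphi)=\frac1pD\big(G(\ell u),g(\ell u)\varphi\big)\qquad\text{for all }\varphi\in E .
$$
So $\ell u$ is a nontrivial weak solution of \eqref{eq}.
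\end{proof}

\end{document}
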